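# The index of Dirac-like boundary problems by a linear homotopy

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The index and the Cayley transform
3. Dirac-like boundary problems
4. Families of abstract boundary problems

References

## 1. Introduction

**The index theorem.** Let $X$ be a compact manifold with boundary $Y$, and let $P$ be an odd, formally self-adjoint elliptic differential operator of order one on $X$. A *Dirac-like* boundary condition turns $P$ into a self-adjoint operator $A$. It also splits the tangential symbol of $P$ into the symbols of two self-adjoint elliptic operators $B^+$, $B^-$ on $Y$. When these data depend on a parameter $w\in W$,

$$\operatorname{a-ind}(A)=\operatorname{a-ind}(B^-)=\operatorname{a-ind}(-B^+)\quad\text{in } K^1(W).$$

This is Theorem 7.3 of N.V. Ivanov [I2]. We give a short proof of it in full generality; see Theorem 3.4. No Clifford relations, product structure near $Y$, unique continuation, or compactness of $W$ are assumed.

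**Earlier proofs.** Prokhorova treated the spectral flow on planar domains [P1] and the family index on surfaces [P2]. For Dirac operators and gauge transformations, Gorokhovsky and Lesch [GL] obtained the spectral flow formula by heat kernel methods. Yu [Y] extended it to the higher spectral flow by cutting and pasting. Freed [F] proved the $K^0$ counterpart using the Calderón projector.

We know of two proofs of the general theorem, both due to Ivanov. The first [I1] deduces it from a topological computation and a general index theorem for boundary problems.

The second [I2] is analytic and is the closest to ours. It extends the trace maps to the maximal domain, constructs a reduced boundary triplet, and compares it with a triplet coming from von Neumann's theory. This expresses the index through a Dirichlet-to-Neumann operator $M$. An invertible double and its Calderón projector are then used to show that $M$ is pseudo-differential, to find its symbol, and to prove its continuity in $w$.

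**The present proof.** We join the problem defining $A\pm i$ by a straight line to a problem in which $B^-\pm i$ is a factor. All problems on this line are invertible. They are elliptic because $(1-t)\operatorname{sgn}\lambda+t\lambda\neq0$ for real $\lambda\ne0$, and injective by the Lagrange identity. The quotient of the two lines, one for each sign, deforms the Cayley transform of $A$ into that of $B^-$.

The intermediate problems need not be self-adjoint. This allows us to stay in the Sobolev space $H_1$ and to omit all the constructions just listed. The main analytic input is the classical theorem that a single Shapiro–Lopatinskii problem is Fredholm. We use it with pseudo-differential boundary operators of order zero, and need nothing from its proof.

Several ingredients are borrowed. The coordinates $\gamma_0,\gamma_1$ and the computation in Lemma 3.1 appear in [I2], which also studies the index through Cayley transforms. Lemma 3.2 is the invertibility argument of [GL], Corollary 3.4, and [I1], Theorem 15.1. Both lemmas are proved below. Passing to non-self-adjoint operators to compute an odd index goes back to Atiyah and Singer [AS1], and Katsnelson and Nazaikinskii [KN] did so for boundary problems. Our injectivity argument is the usual one for dissipative boundary conditions. The contribution of this paper is the homotopy (5).

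**Abstract boundary problems.** Section 4 is not needed for the index theorem. It gives a short proof of the abstract index formula on which [I2] bases both this theorem and its Agranovich–Dynin type theorem.

## 2. The index and the Cayley transform

**Families of operators.** Let $W$ be a compactly generated paracompact space. All spaces and operators may depend on $w\in W$, and we omit $w$ from the notation. The Hilbert spaces are separable and form locally trivial bundles. A family of bounded operators is *continuous* if it is norm-continuous in the given local trivializations. Scalar products are linear in the first argument.

**The analytical index.** Call a continuous family $C$ *admissible* if each $C$ is invertible and each $C-1$ is compact. Such a family has a class $[C]\in K^1(W)$, defined in the following standard way.

After adding the identity of a trivial infinite-dimensional bundle, we can trivialize the underlying Hilbert bundle, uniquely up to homotopy [DD]. Strongly continuous unitary changes of trivialization preserve the norm continuity of families of compact operators. Thus $C$ becomes a map from $W$ to the group of invertible operators differing from $1$ by a compact operator. Polar decomposition retracts this group onto its unitary subgroup, which classifies $K^1$.

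The class $[C]$ is unchanged by homotopy, by unitary equivalence, and by adding an identity operator as a direct summand. Also, $[C^{-1}]=-[C]$.

Let $U(A)=(A-i)(A+i)^{-1}$ be the Cayley transform of a self-adjoint operator $A$. For a family with compact and continuous resolvents, $U(A)$ is admissible, and the analytical index is

$$\operatorname{a-ind}(A)=[U(A)].$$

See [I1], Section 11; the same description is used in [I2]. Since $U(-A)=U(A)^{-1}$,

$$\operatorname{a-ind}(-A)=-\operatorname{a-ind}(A).\tag{1}$$

**2.1. Lemma.** *Suppose given continuous families of compact inclusions $H_1\subset H_0$, of operators $P\colon H_1\to H_0$, and of surjective operators $\beta\colon H_1\to K$. Suppose that $A=P\,|\operatorname{Ker}\beta$ is self-adjoint in $H_0$. Then*

$$L(z)\colon H_1\to H_0\oplus K,\qquad L(z)u=(Pu+zu,\ \beta u)$$

*is an isomorphism for $z=\pm i$. The families $U(A)$ and $L(-i)L(i)^{-1}$ are admissible and have the same class.*

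***Proof.*** The operator $L(z)$ is bijective because $\beta$ is onto and $A+z\colon\operatorname{Ker}\beta\to H_0$ is bijective. The quotient is admissible because $L(i)-L(-i)$ is compact. It preserves the second coordinate and takes $(h,0)$ to $(U(A)h,0)$. Hence

$$L(-i)L(i)^{-1}=\begin{pmatrix}U(A)&N\\0&1\end{pmatrix}$$

with $N$ compact, and $U(A)$ is admissible. Scaling $N$ to zero is a homotopy of admissible families. ∎

## 3. Dirac-like boundary problems

**The operator and the boundary condition.** We use the setting of [I2], Section 7. Let $G$ be a Hermitian bundle over $X$, and put $E=G\oplus G$ and $F=G|Y$. Let $\varepsilon=1\oplus(-1)$ be the grading of $E$. Sobolev spaces are denoted by $H_s$. The trace of $u\in H_1(X,E)$ has two components $\pi_0u,\ \pi_1u\in H_{1/2}(Y,F)$, and every such pair occurs as a trace.

Let $P$ be a formally self-adjoint elliptic differential operator of order one in $E$, with $P\varepsilon=-\varepsilon P$. Let $x$ be the inward normal coordinate and $\eta$ the symbol of $D_x=-i\,\partial/\partial x$. Along $Y$ the principal symbol of $P$ is assumed to be

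$$p(\xi,\eta)=\begin{pmatrix}0&\eta+i\,b(\xi)\\ \eta-i\,b(\xi)&0\end{pmatrix},\qquad \xi\in T^*Y,\tag{2}$$

where $b(\xi)$ is self-adjoint. In the notation of [I2], $b=i\boldsymbol\tau$. By ellipticity, $b(\xi)$ is invertible for $\xi\ne0$.

Let $f$ be a skew-adjoint automorphism of $F$ commuting with every $b(\xi)$. The pair $P,f$ is a *Dirac-like boundary problem*. Its realization $A=A(f)$ is the restriction of $P$ to

$$\{\,u\in H_1(X,E)\mid \pi_1u=f\pi_0u\,\}.$$

The eigenvalues of $f$ in the upper and lower half-planes define an orthogonal decomposition $F=F^+\oplus F^-$. Accordingly, $b=b^+\oplus b^-$. Let $B^\pm$ be any formally self-adjoint classical pseudo-differential operators of order one in $F^\pm$ with principal symbols $b^\pm$. These are the operators $i\boldsymbol\tau^\pm$ of [I2]. Being elliptic on a closed manifold, they are self-adjoint on $H_1(Y,F^\pm)$ and have compact resolvents.

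In a *family* of Dirac-like problems, the manifolds and bundles form locally trivial bundles over $W$. The metrics and the operators $P,f,B^\pm$ depend continuously on $w$, as in [AS2] and [I1]. In particular, the induced operators between Sobolev spaces form continuous families.

**Elliptic boundary problems.** For $0\neq\xi\in T_y^*Y$, let $\mathcal L(\xi)\subset E_y$ consist of the initial values of the solutions of $p(\xi,D_x)v=0$ that decay as $x\to+\infty$. Let $\beta$ be a classical pseudo-differential operator of order zero from $E|Y$ to $F$. It satisfies the *Shapiro–Lopatinskii condition* if its principal symbol maps each $\mathcal L(\xi)$ isomorphically onto $F_y$. We use two standard consequences of this condition.

**(a)** For every differential operator $P'$ with the same principal symbol as $P$, the operator

$$H_1(X,E)\to H_0(X,E)\oplus H_{1/2}(Y,F),\qquad u\mapsto (P'u,\ \beta(u|Y))$$

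is Fredholm. See [S1], or [H], Section 20.1.

**(b)** Suppose also that $\beta$ is a bundle map and that the normal symbol $p(0,1)$ takes $\operatorname{Ker}\beta$ onto its orthogonal complement. Then $P$ is self-adjoint on $\{u\in H_1(X,E)\mid\beta(u|Y)=0\}$. See [I1], Sections 5 and 7. This fact is needed already to state the theorem.

**The Lagrange identity.** Put

$$\gamma_0=(\pi_1-i\pi_0)/\sqrt2,\qquad \gamma_1=(\pi_1+i\pi_0)/\sqrt2 .$$

We use the same formulas as coordinates in the fibers of $E|Y$. For $u,v\in H_1(X,E)$, integration by parts gives

$$\begin{aligned}\langle Pu,v\rangle-\langle u,Pv\rangle&=i\langle\pi_1u,\pi_0v\rangle+i\langle\pi_0u,\pi_1v\rangle\\&=\langle\gamma_1u,\gamma_0v\rangle-\langle\gamma_0u,\gamma_1v\rangle .\end{aligned}\tag{3}$$

All scalar products and norms in the formulas of this section are those of $L_2$.

**3.1. Lemma.** *Let $\sigma=\operatorname{sgn}b(\xi)$. Then $\mathcal L(\xi)$ consists of the pairs $(a_0,a_1)$ with $\sigma a_0=a_0$ and $\sigma a_1=-a_1$. In the coordinates $\gamma_0,\gamma_1$ it is the graph $\gamma_1=-\sigma\gamma_0$.*

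***Proof.*** By (2), the equations for $v=(v_0,v_1)$ are $v_0'=-b(\xi)v_0$ and $v_1'=b(\xi)v_1$. This proves the first claim. For such pairs $a_1+ia_0=-\sigma(a_1-ia_0)$. So $\mathcal L(\xi)$ is contained in the graph, and both spaces have dimension $\dim F_y$. ∎

The automorphism $f$ preserves the two eigenspaces of $\sigma$. Hence $(a_0,a_1)\mapsto a_1-fa_0$ maps $\mathcal L(\xi)$ isomorphically onto $F_y$. Since $f^*=-f$, fact (b) applies and $A$ is self-adjoint. By Lemma 2.1, the index of a family of such operators is defined.

**3.2. Lemma.** *If $u\in H_1(X,E)$ satisfies $Pu=\varepsilon u$ and $\gamma_0u=0$, then $u=0$.*

***Proof.*** We have $P\varepsilon u=-u$ and $\gamma_0\varepsilon u=-\gamma_1u$. So (3) with $v=\varepsilon u$ reads $2\|u\|^2=-\|\gamma_1u\|^2$. ∎

**The linear homotopy.** Denote the components of $\gamma_j$ in $F^\pm$ by $\gamma_j^\pm$. Suppose for the moment that $f=\pm i$ on $F^\pm$. Then the boundary condition defining $A$ is

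$$\gamma_0^+u=0,\qquad\gamma_1^-u=0.\tag{4}$$

Choose a continuous family of connections $\nabla$ in $F^-$, and let $\Lambda=(1+\nabla^*\nabla)^{-1/4}$ be the usual order reduction [S2]. This is a continuous family of self-adjoint pseudo-differential operators with principal symbol $|\xi|^{-1/2}$, inducing isomorphisms $H_s\to H_{s+1/2}$. We choose the Hilbert structure of $H_{1/2}(Y,F^-)$ so that $\Lambda\colon H_0\to H_{1/2}$ is unitary.

For $z=\pm i$ and $0\le t\le1$, define

$$L_t(z)\colon H_1(X,E)\to H_0(X,E)\oplus H_{1/2}(Y,F^+)\oplus H_{1/2}(Y,F^-)$$

by

$$L_t(z)u=(1-t)\begin{pmatrix}(P+z)u\\ \gamma_0^+u\\ \gamma_1^-u\end{pmatrix}+t\begin{pmatrix}(P-\varepsilon)u\\ \gamma_0^+u\\ -\Lambda(B^-+z)\Lambda\,\gamma_0^-u\end{pmatrix}.\tag{5}$$

**3.3. Lemma.** *Every $L_t(z)$ is an isomorphism.*

***Proof.*** We first check the Shapiro–Lopatinskii condition. The operator $\Lambda(B^-+z)\Lambda$ has order zero, and its principal symbol on $|\xi|=1$ is $b^-$. By Lemma 3.1, $\mathcal L(\xi)$ is parameterized by its coordinate $\gamma_0=(c^+,c^-)$, and $\gamma_1^-=-(\operatorname{sgn}b^-)c^-$ on it. So for $|\xi|=1$ the symbol of the last two rows of (5) acts on $\mathcal L(\xi)$ by

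$$(c^+,c^-)\longmapsto\bigl(c^+,\ -\bigl((1-t)\operatorname{sgn}b^-+t\,b^-\bigr)c^-\bigr).$$

This map is invertible because the eigenvalues of $b^-$ are real and non-zero. By (a), every $L_t(z)$ is Fredholm. By (4) and Lemma 2.1, $L_0(z)$ is invertible. Hence every $L_t(z)$ has index zero, and it remains to prove injectivity.

Let $L_t(z)u=0$, and put $\varphi=\Lambda\gamma_0^-u\in H_1(Y,F^-)$. If $t=1$, then $(B^-+z)\varphi=0$, and so $\varphi=0$. Thus $\gamma_0u=0$ and $Pu=\varepsilon u$, and Lemma 3.2 gives $u=0$.

If $t<1$, then

$$Pu=t\varepsilon u-(1-t)zu,\qquad \gamma_0^+u=0,\qquad\gamma_1^-u=\frac t{1-t}\,\Lambda(B^-+z)\varphi .$$

By (3), $\operatorname{Im}\langle Pu,u\rangle=\operatorname{Im}\langle\gamma_1u,\gamma_0u\rangle$. Since $\varepsilon$, $\Lambda$ and $B^-$ are self-adjoint, dividing this equality by $\operatorname{Im}z$ gives

$$-(1-t)\,\|u\|^2=\frac t{1-t}\,\|\varphi\|^2 .$$

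Therefore $u=0$. ∎

**3.4. Theorem.** *For every family of Dirac-like boundary problems,*

$$\operatorname{a-ind}(A)=\operatorname{a-ind}(B^-)=\operatorname{a-ind}(-B^+).$$

***Proof.*** The maps $(1-s)f+sf|f|^{-1}$, $0\le s\le1$, are skew-adjoint automorphisms commuting with $b$, and they all have the same $F^\pm$. They define a family of Dirac-like problems over $W\times[0,1]$. By homotopy invariance we may assume that $f=\pm i$ on $F^\pm$.

By Lemma 3.3 we can form

$$C_t=L_t(-i)\,L_t(i)^{-1}.$$

These operators are invertible and continuous in $(w,t)$. The difference $L_t(i)-L_t(-i)$ takes $u$ to $2i\,\bigl((1-t)u,\ 0,\ -t\Lambda^2\gamma_0^-u\bigr)$, and is compact by Rellich's theorem. So $C_t$ is a homotopy of admissible families.

By Lemma 2.1, $[C_0]=\operatorname{a-ind}(A)$. At $t=1$ the number $z$ enters (5) only through the factor $\Lambda(B^-+z)\Lambda$, and hence

$$C_1=1\oplus1\oplus\Lambda\,U(B^-)\,\Lambda^{-1}.$$

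Thus $[C_1]=\operatorname{a-ind}(B^-)$. This proves the first equality.

Replacing $f$ by $-f$ interchanges $F^+$ and $F^-$, and $\varepsilon A(f)\varepsilon=-A(-f)$. By (1) and the first equality applied to $-f$,

$$\operatorname{a-ind}(A(f))=-\operatorname{a-ind}(A(-f))=-\operatorname{a-ind}(B^+)=\operatorname{a-ind}(-B^+).\qquad ∎$$

## 4. Families of abstract boundary problems

**The abstract formula.** This supplement proves Theorem 5.4 of [I2] and the formula following it, without their compact resolvent hypotheses. Prokhorova [P3] has already removed these hypotheses, in greater generality. Our argument is related to hers, but deforms the graph of the operator while she deforms the horizontal subspace. The parameterization of the graph belongs to the theory of Vishik [V] and Grubb [G]. Defining the Poisson operator as an adjoint follows Posilicano [Po].

**The setting.** Let $T$ be a closed densely defined symmetric operator in $H_0$. Let $H_1\subset\mathcal D(T^*)$ and $K\subset K^\partial$ be continuous dense inclusions of Hilbert spaces, where $\mathcal D(T^*)$ has the graph norm. If $\iota$ is the second inclusion, then $\Lambda=(\iota\iota^*)^{1/2}$ is self-adjoint in $K^\partial$ and maps $K^\partial$ isometrically onto $K$, by polar decomposition.

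Let $\gamma=\gamma_0\oplus\gamma_1\colon H_1\to K\oplus K$ be bounded and onto, with kernel $\mathcal D(T)$. Assume that

$$\langle T^*u,v\rangle-\langle u,T^*v\rangle=\langle\gamma_1u,\gamma_0v\rangle_\partial-\langle\gamma_0u,\gamma_1v\rangle_\partial\tag{6}$$

for $u,v\in H_1$, where the right side uses the scalar product of $K^\partial$. In this section $A$ denotes the *reference operator* $T^*|\operatorname{Ker}\gamma_0$. It is assumed to be self-adjoint and invertible.

For $a\in K$, the problem $T^*v=0$, $\gamma_0v=a$ has a unique solution in $H_1$. It is $v=u-A^{-1}T^*u$, where $u\in H_1$ is any element with $\gamma_0u=a$. Put $Ma=\gamma_1v$. Also let

$$Q=(\Lambda^{-1}\gamma_1A^{-1})^*\colon K^\partial\to H_0 .$$

**4.1. Lemma.** *The operator $Q$ is an isomorphism onto $\operatorname{Ker}T^*$. Every $u\in\mathcal D(T^*)$ has a unique presentation $u=A^{-1}h+Qx$, and $h=T^*u$. If $u\in H_1$, then*

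$$x=\Lambda\gamma_0u,\qquad Q^*h=\Lambda^{-1}(\gamma_1u-M\gamma_0u).\tag{7}$$

***Proof.*** The bounded operator $Q^*$ is onto, and its kernel is the range of $T$. This gives the first claim. The second follows because $u-A^{-1}T^*u\in\operatorname{Ker}T^*$.

For $u\in H_1$ and $k\in H_0$, identity (6) with $v=A^{-1}k$ reads

$$\langle A^{-1}h-u,\ k\rangle=-\langle\gamma_0u,\ \Lambda Q^*k\rangle_\partial .$$

Hence $Qx=Q\Lambda\gamma_0u$. Finally, $M\gamma_0u=\gamma_1(u-A^{-1}h)=\gamma_1u-\Lambda Q^*h$. ∎

**The reduced boundary operators.** Put $\overline\Gamma u=(x,\,Q^*h)$. This map is continuous on $\mathcal D(T^*)$ and has kernel $\mathcal D(T)$. By (7) and the density of $H_1$, its components are the operators of the reduced boundary triplet of [I2].

**Families of relations.** A relation in $H$ is a subspace of $H\oplus H$. It is *self-adjoint* if it equals its annihilator for the form $\langle b,a'\rangle-\langle a,b'\rangle$ on pairs $(a,b)$, $(a',b')$. It is *Fredholm* if it forms a Fredholm pair with $H\oplus0$. Continuity of a family means norm continuity of the orthogonal projections. Operators are identified with their graphs.

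The index of a continuous family of self-adjoint Fredholm relations is again the homotopy class of its Cayley transform; see [I1], Section 11. It is invariant under homotopy and unitary equivalence. It is unchanged by adding a relation $0\oplus N$ in a space $N$, since the Cayley transform of that relation is $1$.

Let all the data depend on $w\in W$, with $A^{-1}$ and $Q$ norm-continuous. Both conditions are among the assumptions of [I2], Section 5. There $Q$ appears as $\boldsymbol\gamma(0)$, up to a fixed isometry.

**4.2. Theorem.** *Let $\mathcal R$ be a family of relations in $K^\partial$, and let $\mathcal T$ be the restriction of $T^*$ to $\overline\Gamma^{\,-1}(\mathcal R)$. If one of the families $\mathcal R$, $\mathcal T$ is continuous, self-adjoint and Fredholm, then so is the other, and $\operatorname{a-ind}(\mathcal T)=\operatorname{a-ind}(\mathcal R)$.*

***Proof.*** The subspaces $N=\operatorname{Ker}Q^*$ form a continuous family, with projections $1-Q(Q^*Q)^{-1}Q^*$. Define an isomorphism $g\colon K^\partial\oplus N\to H_0$ by $g(x,n)=Qx+n$, and let $g_t=g\,(g^*g)^{-t/2}$ for $0\le t\le 1$. For $a,b\in K^\partial\oplus N$ put

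$$\Phi_t(a,b)=\bigl(g_ta+(1-t)A^{-1}h,\ h\bigr),\qquad\text{where } h=(g_t^*)^{-1}b .$$

The maps $\Phi_t$ are isomorphisms, continuous in $(w,t)$. They preserve the above form, because $A^{-1}$ is self-adjoint, and they take the subspace $b=0$ onto $H_0\oplus0$. So they and their inverses preserve continuity, self-adjointness and the Fredholm property of families of relations.

Let $\mathcal R'$ be the direct sum of the relations $\mathcal R$ and $0\oplus N$. By Lemma 4.1,

$$\Phi_0(\mathcal R')=\{(A^{-1}h+Qx,\ h)\mid(x,Q^*h)\in\mathcal R\}$$

is the graph of $\mathcal T$. Since $g_1$ is unitary, $\Phi_1(\mathcal R')$ is unitarily equivalent to $\mathcal R'$. The homotopy $\Phi_t(\mathcal R')$ proves the theorem. ∎

**Conditions in terms of $\gamma_0,\gamma_1$.** Let $\mathcal B$ be a relation in $K^\partial$, and let $\mathcal T$ be the restriction of $T^*$ to $\gamma^{-1}(\mathcal B)\subset H_1$. This domain contains $\operatorname{Ker}\overline\Gamma$. By (7) and the surjectivity of $\gamma$, it equals $\overline\Gamma^{\,-1}(\mathcal R)$ for

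$$\mathcal R=\{(\Lambda a,\ \Lambda^{-1}(b-Ma))\mid(a,b)\in\mathcal B\cap(K\oplus K)\}.$$

Theorem 4.2 for this $\mathcal R$ is the formula at the end of Section 5 of [I2].
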